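\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{setting}[thm]{Setting}

\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\fkc{\mathfrak c}
\def\bbC{\mathbb C}
\def\bbQ{\mathbb Q}
\def\rmr{\mathrm r}
\def\rmQ{\mathrm Q}
\def\calR{\mathcal R}
\def\calS{\mathcal S}
\def\Der{\operatorname{Der}}
\def\Ker{\operatorname{Ker}}
\def\spn{\operatorname{span}}
\def\ol{\overline}

\title[Greuel's conjecture and fiber products]{Counterexamples to Greuel's conjecture as limits of fiber products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greuel conjectured that the dimension $e$ of a smoothing component of a reduced complex curve singularity is at most $\mu+\rmr-1$, where $\mu$ is the Milnor number and $\rmr$ is the Cohen-Macaulay type, and that equality characterizes quasi-homogeneous curves. We disprove both assertions. For every $n\ge 0$ we construct an irreducible, smoothable, nearly Gorenstein curve which is not quasi-homogeneous and has $e=\mu+\rmr-1+n$. Its canonical module is a limit of canonical modules of fiber products. We also prove the conjecture for all almost Gorenstein curves.
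\end{abstract}

\maketitle

\section{Introduction}

The Deligne number of a reduced complex curve singularity $R$ with normalization $\ol R$ is
$$
e(R)=3\delta(R)-\dim_\bbC \Der_\bbC(\ol R)/\Der_\bbC(R), \qquad \text{where } \delta(R)=\dim_\bbC \ol R/R.
$$
By a theorem of Deligne \cite{D}, every smoothing component of the semiuniversal deformation of $R$ has dimension $e(R)$. In particular, $e(R)$ is the Tjurina number when $R$ is smoothable and unobstructed. It is natural to compare it with the Milnor number $\mu(R)=2\delta(R)-b+1$ of Buchweitz and Greuel \cite{BG}, where $b$ is the number of branches. For plane curves one has $e(R)\le \mu(R)$, and by K. Saito \cite{Sa} equality holds exactly in the quasi-homogeneous case.

Outside the Gorenstein case, the Cohen-Macaulay type $\rmr(R)$ enters the comparison. In 1982, Greuel \cite{G1} showed that $e(R)=\mu(R)+\rmr(R)-1$ for every quasi-homogeneous curve singularity. He conjectured that
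$$
e(R)\le \mu(R)+\rmr(R)-1 \eqno{(*)}
$$
for all smoothable curve singularities, and that equality forces $R$ to be quasi-homogeneous; see also the survey \cite{G2}. For Gorenstein curves, both assertions were established by Greuel \cite{G1} and by Greuel, Martin, and Pfister \cite{GMaP}. To our knowledge, the general case has remained open.

In this paper we show that both assertions fail, even for irreducible curves which are close to Gorenstein.

\begin{thm}\label{1.1}
Let $n\ge 0$ and $b\ge 1$ be integers. There is a curve singularity $R$ with $b$ branches which has the following properties.
\begin{enumerate}[$(1)$]
\item $R$ is smoothable.
\item $R$ is nearly Gorenstein.
\item $R$ is not quasi-homogeneous.
\item $e(R)=\mu(R)+\rmr(R)-1+n$.
\end{enumerate}
\end{thm}

On the positive side, we prove in Section 5 a corrected form of $(*)$ for all curve singularities. It implies the whole conjecture for almost Gorenstein curves.

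Our method has a parallel in the work of Endo, Goto, and Isobe \cite{EGI}, whose results on almost and nearly Gorenstein fiber products we use. They obtain the canonical module of a fiber product by adjoining a gluing element to the canonical modules of the factors, and they read off the properties of the ring from this description. We likewise specify our curves by their canonical modules. The curves have the shape of Mumford's examples \cite{M}, and such curves need not be smoothable. We therefore make the canonical module a limit of glued ones. Each of its essential generators moves to a Gorenstein curve of its own, so that $R$ deforms to a fiber product of Gorenstein curves, and this can be smoothed.

Throughout, a {\it curve singularity} is a reduced complete local $\bbC$-algebra $(R,\m)$ of dimension one with residue field $\bbC$. When speaking of deformations, we identify it with the corresponding analytic germ. It is {\it singular} if it is not a DVR, and {\it quasi-homogeneous} if it is the completion of a positively graded $\bbC$-algebra. We write $\rmQ(R)$ for its total ring of fractions, and $X:Y=\{g\in\rmQ(R)\mid gY\subseteq X\}$ for $R$-submodules $X,Y$ of $\rmQ(R)$. Dimensions and spans are taken over $\bbC$.

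\section{Basic facts}

We first collect what we need about smoothings of fiber products. The results of this section are known (cf.\ \cite{G1}), and we include the short proofs.

For curve singularities $(R,\m)$ and $(S,\n)$, the fiber product
$$
R\times_\bbC S=\{(f,g)\in R\times S\mid f \bmod \m=g \bmod \n\}
$$
is a curve singularity with maximal ideal $\m\times\n$ and normalization $\ol R\times \ol S$. The following fact is a standard consequence of the openness of versality (see \cite[Chapter II]{GLS}).

\begin{fact}\label{2.1}
Suppose that $R$ has a flat deformation over a disc such that, for all small $s\ne 0$, every singularity of the fiber over $s$ is smoothable. Then $R$ is smoothable.
\end{fact}

\begin{lem}\label{2.2}
If $R$ and $S$ are smoothable, then so is $A=R\times_\bbC S$.
\end{lem}

\begin{proof}
Take smoothings $\calR$ of $R$ and $\calS$ of $S$ over $T=\bbC\{s\}$. After a finite base change, both have sections $\calR\to T$ and $\calS\to T$. The sequence
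$$
0\to \calR\times_T\calS\to \calR\times\calS\to T\to 0
$$
of $T$-modules splits. Hence $\calR\times_T\calS$ is flat over $T$ with special fiber $A$. A nearby fiber consists of two smooth curves which meet in a node, so Fact \ref{2.1} applies.
\end{proof}

For $N\ge 3$, the {\it elliptic $N$-fold point} is the curve singularity
$$
E_N=\Big\{(f_i)\in\prod_{i=1}^N\bbC[[t_i]] \ \Big|\ f_1(0)=\cdots=f_N(0),\ \ \sum_{i=1}^N f_i'(0)=0\Big\}.
$$
Replacing the last condition by $\sum_i c_if_i'(0)=0$ with all $c_i\ne 0$ gives an isomorphic ring, since we may rescale the $t_i$.

\begin{lem}\label{2.3}
The curve $E_N$ is Gorenstein and smoothable.
\end{lem}

\begin{proof}
The affine cone over an elliptic normal curve of degree $N$ in $\mathbb P^{N-1}$ is a Gorenstein surface, smooth outside its vertex. Let $l$ be a general linear form. The fibers $l=s$ with $s\neq 0$ are smooth. The fiber $l=0$ is the cone over $N$ points of $\mathbb P^{N-2}$ in linearly general position, with Hilbert function $1,N-1,N,N,\ldots$. Its coordinate ring is therefore cut out of $\bbC+\prod_i t_i\bbC[t_i]$ by one equation in degree one, whose coefficients are all nonzero. Its completion is $E_N$.
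\end{proof}

\section{Survey on canonical ideals and Deligne numbers}

Let $(R,\m)$ be a curve singularity. A {\it fractional canonical ideal} of $R$ is a canonical module $K$ with $R\subseteq K\subseteq\ol R$. It exists by \cite[Corollary 2.9]{GMP}. It satisfies $K:K=R$ and $K:(K:X)=X$ for every fractional ideal $X$ containing a nonzerodivisor. The duality $X\mapsto K:X$ reverses inclusions and preserves colengths \cite{HK}.

\begin{defn}[\cite{BF,GMP,HHS}]\label{3.1}
The ring $R$ is {\it almost Gorenstein} if $\m K\subseteq R$. For singular $R$, this means that $\m K=\m$. The ring $R$ is {\it nearly Gorenstein} if $\m\subseteq (R:K)K$.
\end{defn}

Gorenstein curves are almost Gorenstein, and almost Gorenstein curves are nearly Gorenstein \cite[Proposition 6.1]{HHS}. We shall use the following results of Endo, Goto, and Isobe.

\begin{fact}[{\cite[Theorems 1.1 and 5.4]{EGI}}]\label{3.2}
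The ring $R\times_\bbC S$ is almost Gorenstein (resp.\ nearly Gorenstein) if and only if both $R$ and $S$ are.
\end{fact}

We now express the two sides of $(*)$ through two stabilizers of $\m$. Write $\ol R=\prod_{i=1}^b\bbC[[t_i]]$, and let $\theta$ be the derivation which acts as $t_i\,d/dt_i$ on the $i$th factor. We set
$$
B(R)=\{g\in\ol R\mid g\m\subseteq\m\},\qquad D(R)=\{g\in\ol R\mid g\,\theta(\m)\subseteq \m\},
$$
$$
\Delta(R)=\dim \ol R/B(R)-\dim\ol R/D(R).
$$
Changing the $t_i$ multiplies $D(R)$ by a unit of $\ol R$, so it does not affect $\Delta(R)$. If $R$ is a DVR, then $\Delta(R)=0$. Let $J$ denote the $R$-module generated by $\theta(\m)$.

\begin{prop}\label{3.3}
Suppose that $R$ is singular. Then $B(R)=R:\m$, $D(R)=R:J$, $\Der_\bbC(R)=D(R)\theta$, and
$$
e(R)=\mu(R)+\rmr(R)-1+\Delta(R).
$$
\end{prop}

\begin{proof}
Let $\xi\in\Der_\bbC(R)$. By Seidenberg's theorem \cite{Se}, $\xi$ extends to $\ol R$. Thus $\xi=g\theta$, where each component $g_i$ has at most a simple pole. We have $\xi(\m)\subseteq\m$. Indeed, otherwise Zariski's lemma would give $R\cong R_0[[x]]$ with $R_0$ reduced and Artinian, and $R$ would be a DVR.

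Suppose that $g_i$ has a pole. Then $\xi$ lowers every positive order on the $i$th branch by exactly one. Some power of $\xi$ therefore takes an element of $\m$ to a unit on that branch, which is impossible. Hence $g\in D(R)$. Since $g\theta$ is a derivation of $R$ exactly when $g\in R:J$, we get $D(R)=R:J$ and $\Der_\bbC(R)=D(R)\theta$. As $\ol R\theta$ has codimension $b$ in $\Der_\bbC(\ol R)$, it follows that
$$
e(R)=3\delta(R)-b-\dim\ol R/D(R).
$$
Because $R$ is not a DVR, we have $R:\m=\m:\m=B(R)$, and so $\rmr(R)=\dim B(R)/R$. Therefore
$$
\mu(R)+\rmr(R)-1=3\delta(R)-b-\dim\ol R/B(R).
$$
Subtracting gives the formula.
\end{proof}

The next lemma is essentially contained in \cite{KR} and \cite{G1}.

\begin{lem}\label{3.4}
A singular curve $R$ is quasi-homogeneous if and only if $D(R)$ contains a unit of $\ol R$. In that case $\Delta(R)=0$.
\end{lem}

\begin{proof}
Suppose that $R$ is quasi-homogeneous, and write its Euler derivation as $g\theta$. On each branch some homogeneous $f\in\m$ is nonzero. Comparing orders in $g\theta(f)=(\deg f)f$ shows that $g$ is a unit of $\ol R$. Moreover $gJ=\m$. Hence $D(R)=gB(R)$ and $\Delta(R)=0$.

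Conversely, let $g\in D(R)$ be a unit, and put $\xi=g\theta$ and $c_i=g_i(0)\ne0$. The uniformizer $s_i=t_i\exp\int (c_i/g_i-1)\,dt_i/t_i$ satisfies $\xi(s_i)=c_is_i$. Thus $\xi$ acts diagonally on the monomials $s_i^j$. The ring $R$ is $\xi$-stable and contains all monomials of large degree, so it is topologically spanned by eigenvectors of $\xi$.

Choose a $\bbQ$-linear map $\varphi:\bbC\to\bbQ$ such that each $\varphi(c_i)$ is a nonzero integer, and set $\deg s_i=|\varphi(c_i)|$. Monomials with the same eigenvalue have the same degree, so the eigenvectors are homogeneous. The elements of degree zero in $R$ are the constants. Hence $R$ is quasi-homogeneous.
\end{proof}

\begin{cor}\label{3.5}
For $A=R\times_\bbC S$ we have $D(A)=D(R)\times D(S)$ and $\Delta(A)=\Delta(R)+\Delta(S)$.
\end{cor}

\begin{proof}
The maximal ideal of $A$ is $\m\times\n$. Hence both $B(A)$ and $D(A)$ are the products of the corresponding stabilizers for $R$ and $S$.
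\end{proof}

\section{Proof of Theorem \ref{1.1}}

The case of several branches will be reduced to $b=1$ by Corollary \ref{3.5}. We begin by defining the irreducible curves.

\begin{setting}\label{4.1}
Let $k\ge1$ be an integer, and set
$$
N=14k,\qquad h=2k+2,\qquad m=hN,\qquad F=m+N-1.
$$
Let $V=\bbC[[t]]$. Put $a_0=0$ and $w_0=w=t+t^2$. For $1\le i\le k$, put
$$
a_i=7(k+i-1),\qquad \lambda_i=\frac{F-a_i-2}{F-a_i-1},\qquad w_i=t+\lambda_it^2 .
$$
Then $\lambda_i\ne0,1$, and $a_i+a_j\ge N$ whenever $i,j\ge1$. We consider the $h$-dimensional space of polynomials
$$
U=\bigoplus_{i=0}^k t^{a_i}\spn\{1,w_i\}.
$$
For $f,g\in\bbC((t))$, let $\langle f,g\rangle$ be the coefficient of $t^F$ in $fg$. We define
$$
\m=\{f\in t^mV\mid \langle f,U\rangle=0\},\qquad R=\bbC+\m .
$$
\end{setting}

Since $\m^2\subseteq t^{2m}V\subseteq t^{F+1}V\subseteq \m$, the set $R$ is a singular curve with maximal ideal $\m$ and normalization $V$. The form $\langle\ ,\ \rangle$ induces a perfect pairing between $t^mV/t^{F+1}V$ and $V/t^NV$. Hence $\delta(R)=m-1+h$.

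The intervals $[a_i,a_i+6]$ for $0\le i\le k$ are disjoint and lie in $[0,N-1]$. Consequently, a sum $\sum_i t^{a_i}p_i$ of polynomials with $\deg p_i\le 6$ determines each $p_i$, even modulo $t^NV$. We use this repeatedly below.

\subsection{The canonical ideal and the two stabilizers}

\begin{lem}\label{4.2}
The set $K=\{g\in U+t^NV\mid\langle 1,g\rangle=0\}$ is a fractional canonical ideal of $R$, and
$$
K:\m=\{g\in\bbC((t))\mid\langle\m,g\rangle=0\}=U+t^NV.
$$
\end{lem}

\begin{proof}
If $\langle\m,g\rangle=0$, then $g\in V$, because $t^{F+1}V\subseteq\m$. The perfect pairing above now gives the last equality. It follows that $K=\{g\mid\langle R,g\rangle=0\}$. In other words, $K\cdot t^{-F-1}dt$ is Rosenlicht's module of forms $\eta$ such that $f\eta$ has residue zero for all $f\in R$. This is a canonical module of $R$ \cite[Chapter IV]{Ser}. Since $1\in K\subseteq V$, it is a fractional canonical ideal. Finally, $g\m\subseteq K$ if and only if $\langle\m,g\rangle=0$.
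\end{proof}

\begin{prop}\label{4.3}
We have
$$
B(R)=\bbC+t^NV,\qquad D(R)=\spn\{t^{a_1},\ldots,t^{a_k}\}+t^NV.
$$
Hence $\Delta(R)=k-1$, and $R$ is not quasi-homogeneous.
\end{prop}

\begin{proof}
We start with an observation. Let $x=t+\alpha t^2$ with $\alpha\ne0$, and suppose that both $p$ and $pw$ lie in $\spn\{1,x\}$. Comparing degrees shows that $p$ is a constant. If $\alpha\ne1$, then $w\notin\spn\{1,x\}$, and so $p=0$.

Let $g\in V$. By Lemma \ref{4.2}, we have $g\in B(R)$ if and only if $gU\subseteq U+t^NV$. Suppose that this holds. Since $1\in U$, we may write $g\equiv\sum_{i=0}^k t^{a_i}p_i$ modulo $t^NV$, with $p_i\in\spn\{1,w_i\}$. Since $w\in U$, we also have $p_iw\in\spn\{1,w_i\}$. By the observation, $p_0$ is a constant and $p_i=0$ for $i\ge1$. Thus $B(R)\subseteq\bbC+t^NV$, and the reverse inclusion is clear.

To compute $D(R)$, let $E$ be the operator $F-\theta$, so that $E(t^j)=(F-j)t^j$. For $f,g,u\in V$ we have
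$$
\langle g\theta(f),u\rangle=\langle f,E(gu)\rangle .
$$
By Lemma \ref{4.2}, it follows that $g\in D(R)$ if and only if $E(gU)\subseteq U+t^NV$. The operator $E$ preserves $t^NV$, and it is bijective on the polynomials of degree less than $N$. Our choice of $\lambda_i$ gives
$$
E(t^{a_i}w)=(F-a_i-1)\,t^{a_i}w_i\qquad(1\le i\le k).
$$
We also have $E(w')=(F-1)w$, where $w'=t+\frac{F-1}{F-2}t^2$. Therefore $g\in D(R)$ if and only if $gU\subseteq U'+t^NV$, where
$$
U'=\spn\{1,w'\}\oplus\bigoplus_{i=1}^k t^{a_i}\spn\{1,w\}.
$$
Suppose that this holds, and write $g\equiv\sum_i t^{a_i}p_i$ modulo $t^NV$, with the sum in $U'$. We apply the observation to $gw\in U'+t^NV$. It shows that $p_0=0$ and that $p_i$ is a constant for $i\ge1$. Conversely, for $i\ge1$ the elements $t^{a_i}$ and $t^{a_i}w$ lie in $U'$, and $a_i+a_j\ge N$ for all $j\ge1$. Hence $t^{a_i}U\subseteq U'+t^NV$. This proves the formula for $D(R)$.

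We conclude that $\Delta(R)=(N-1)-(N-k)=k-1$. As $D(R)$ contains no unit of $V$, Lemma \ref{3.4} gives the last assertion.
\end{proof}

\begin{prop}\label{4.4}
The ring $R$ is nearly Gorenstein.
\end{prop}

\begin{proof}
Since $R:K=K:K^2$, we have $K:((R:K)K)=K^2:K$. By duality, it suffices to show that $K^2:K\subseteq K:\m=U+t^NV$. Multiplying out, we get
$$
K^2\subseteq \bigoplus_{i=0}^k t^{a_i}P_i+t^NV,
$$
where $P_0=\spn\{1,w,w^2\}$ and $P_i=\spn\{1,t,t^2,ww_i\}$ for $i\ge1$.

Let $g\in K^2:K$. Since $1,w\in K$, both $g$ and $gw$ lie in $K^2$. Thus $g\equiv\sum_i t^{a_i}p_i$ modulo $t^NV$, with $p_i\in P_i$ and $p_iw\in P_i$. The elements of $P_i$ have degree at most $4$, so $\deg p_i\le2$. For $i=0$ this gives $p_0\in\spn\{1,w\}$.

For $i\ge1$, write $p_i=c_0+c_1t+c_2t^2$. Modulo $\spn\{1,t,t^2\}$ we have
$$
p_iw\equiv(c_1+c_2)t^3+c_2t^4,\qquad ww_i\equiv(1+\lambda_i)t^3+\lambda_it^4.
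$$
The first is a multiple of the second. Hence $c_2=\lambda_ic_1$, that is, $p_i\in\spn\{1,w_i\}$. Therefore $g\in U+t^NV$.
\end{proof}

\subsection{Deformation to a fiber product}

Let $u_1,\ldots,u_h$ be the basis of $U$ formed by the $t^{a_i}$ and the $t^{a_i}w_i$. We set
$$
q_j=t^N-js\quad(1\le j\le h),\qquad q=q_1q_2\cdots q_h\in\bbC[s,t].
$$
Here is the idea of the construction. For $s\ne0$, the form $u_j\,dt/(qq_j)$ has double poles only at the roots of $q_j$. Up to simple poles, it will generate the canonical module of an elliptic $N$-fold point. The forms $p(t)\,dt/q$ with $\deg p\le m-2$ supply the gluing elements, as in \cite[Lemma 4.2]{EGI}. As $s\to0$, all these forms tend to a basis of $K\cdot t^{-F-1}dt$ modulo regular forms. The rings that they annihilate under the residue pairing form the family below.

\begin{prop}\label{4.5}
The curve $R$ has a flat deformation in which each nearby fiber has exactly one singular point, isomorphic to the fiber product $E_N\times_\bbC\cdots\times_\bbC E_N$ of $h$ factors. In particular, $R$ is smoothable.
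\end{prop}

\begin{proof}
For $f\in\bbC[s,t]$, let $\rho_j(f)\in\bbC[s]$ be the coefficient of $t^{N-1}$ in the remainder of $fu_j$ on division by $q_j$. The map $\rho=(\rho_1,\ldots,\rho_h)$ is $\bbC[s]$-linear. At $s=0$, the value $\rho_j(f)$ is the coefficient of $t^{N-1}$ in $fu_j$. The $u_j$ are linearly independent modulo $t^N$, so $\rho$ is surjective at $s=0$. After inverting a polynomial in $s$ which does not vanish at $0$, we obtain a ring $T$ for which $\rho:T[t]\to T^h$ is surjective. We set
$$
\calR=T\oplus q\cdot\Ker\rho\ \subseteq\ T[t].
$$
Since $\rho$ vanishes on $qT[t]$, the module $\calR$ contains $q^2T[t]$ and is a $T$-subalgebra. It is finite over $T[q^2]$, hence of finite type over $T$. The quotient $T[t]/\calR$ is an extension of the free modules $T[t]/(T+qT[t])$ and $T^h$. Therefore $\calR$ is flat over $T$. Moreover, its fiber over $s$ is the subring
$$
\calR_s=\{c+qf\mid c\in\bbC,\ f\in\bbC[t],\ \rho_1(f)=\cdots=\rho_h(f)=0\}
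$$
of $\bbC[t]$, where $q$ and the $\rho_j$ are specialized at $s$.

For $s=0$ we have $q=t^m$ and $\rho_j(f)=\langle t^mf,u_j\rangle$. Thus $\calR_0=R\cap\bbC[t]$, and the completion of $\calR_0$ at its singular point is $R$.

Now let $s\ne0$ be small. Then $q$ has $m$ distinct roots, and no $u_j$ vanishes at any of them. By Lagrange interpolation,
$$
\rho_j(f)=\sum_{q_j(z)=0}\frac{u_j(z)f(z)}{q_j'(z)}.
$$
If $g=c+qf$, then $g'(z)=q'(z)f(z)$ at each root $z$ of $q$. Hence $\calR_s$ consists of the polynomials $g$ which take the same value at all roots of $q$ and satisfy
$$
\sum_{q_j(z)=0}\frac{u_j(z)}{q_j'(z)q'(z)}\,g'(z)=0\qquad(1\le j\le h).
$$
The $j$th equation involves only the $N$ roots of $q_j$, and all its coefficients are nonzero. So $\calR_s$ has exactly one singular point, and the completion there is the fiber product of $h$ copies of $E_N$. This fiber product is smoothable by Lemmas \ref{2.2} and \ref{2.3}. Hence $R$ is smoothable by Fact \ref{2.1}.
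\end{proof}

We can now complete the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{1.1}]
Let $R$ be the curve of Setting \ref{4.1} with $k=n+1$. For $b=1$, the assertions follow from Propositions \ref{3.3}, \ref{4.3}, \ref{4.4}, and \ref{4.5}.

For $b\ge2$, let $A$ be the fiber product of $R$ with $b-1$ copies of $\bbC[[t]]$. It is smoothable by Lemma \ref{2.2} and nearly Gorenstein by Fact \ref{3.2}. By Corollary \ref{3.5}, we have $\Delta(A)=n$, and $D(A)$ contains no unit of $\ol A$. Proposition \ref{3.3} and Lemma \ref{3.4} show that $A$ has the remaining two properties.
\end{proof}

\begin{ex}\label{4.6}
For $k=2$ we have $N=28$, $h=6$, $m=168$, and $F=195$. The space $U$ has the basis
$$
1,\quad t+t^2,\quad t^{14},\quad 180t^{15}+179t^{16},\quad t^{21},\quad 173t^{22}+172t^{23}.
$$
The curve $R$ has $\delta(R)=173$, $\mu(R)=346$, and $\rmr(R)=146$, so that $\mu(R)+\rmr(R)-1=491$. Its smoothing components have dimension $e(R)=492$.
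\end{ex}

\section{Further results on almost Gorenstein curves}

In this section, $R$ is an arbitrary singular curve with fractional canonical ideal $K$. It need not be smoothable. We show that the failure of $(*)$ is controlled by $\m K/\m$, the module which measures how far $R$ is from being almost Gorenstein.

\begin{thm}\label{5.1}
If $R$ is not quasi-homogeneous, then
$$
e(R)\le\mu(R)+\rmr(R)-2+\dim\m K/\m .
$$
\end{thm}

\begin{cor}\label{5.2}
If $R$ is almost Gorenstein, then $e(R)\le\mu(R)+\rmr(R)-1$, and equality holds if and only if $R$ is quasi-homogeneous.
\end{cor}

For Gorenstein curves, Corollary \ref{5.2} is the theorem of \cite{G1,GMaP}. Our proof builds on their comparison of the module of differentials with the space of exact forms.

\begin{proof}[Proof of Theorem \ref{5.1}]
Let $\fkc=R:\ol R$ be the conductor. Since $K:K=R$ and $K\ol R=\ol R$, we have $\fkc=K:\ol R$. Proposition \ref{3.3} gives $B(R)=K:\m K$ and $D(R)=K:JK$. By duality,
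$$
\dim\ol R/B(R)=\dim\m K/\fkc,\qquad\dim\ol R/D(R)=\dim JK/\fkc .
$$
Let $\ol\m$ be the Jacobson radical of $\ol R$. The map $\theta$ is a bijection of $\ol\m$ onto itself. The same holds for every ideal of $\ol R$ contained in $\ol\m$, because such an ideal is generated by monomials. Hence $\fkc\subseteq\theta(\m)\subseteq JK$ and $\dim\theta(\m)/\fkc=\dim\m/\fkc$. It follows that
$$
\Delta(R)=\dim\m K/\m-\dim JK/\theta(\m).
$$
By Proposition \ref{3.3}, it remains to show that $JK=\theta(\m)$ implies that $R$ is quasi-homogeneous.

Assume that $JK=\theta(\m)$, and suppose that $D(R)$ is contained in a maximal ideal $\mathfrak p$ of $\ol R$. Set $\fkc'=K:\mathfrak p=\fkc:\mathfrak p$. This is an $\ol R$-module which strictly contains $\fkc$, and
$$
\fkc'\subseteq K:D(R)=JK=\theta(\m)\subseteq\ol\m .
$$
Thus $\theta(\fkc')=\fkc'\subseteq\theta(\m)$. Since $\theta$ is injective on $\ol\m$, we get $\fkc'\subseteq\m$. This is impossible, because $\fkc$ is the largest ideal of $\ol R$ contained in $R$.

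So the vector space $D(R)$ is contained in none of the finitely many maximal ideals of $\ol R$. It therefore contains a unit of $\ol R$, and $R$ is quasi-homogeneous by Lemma \ref{3.4}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{5.2}]
We have $\m K=\m$. If $R$ is not quasi-homogeneous, Theorem \ref{5.1} gives a strict inequality. If $R$ is quasi-homogeneous, equality follows from Proposition \ref{3.3} and Lemma \ref{3.4}.
\end{proof}

For the curves of Setting \ref{4.1} we have $\fkc=t^{F+1}V$, and
$$
\dim\m K/\m=(N-1)-(N-h)=2k+1,\qquad\Delta(R)=k-1.
$$
Hence the correction term in Theorem \ref{5.1} cannot be replaced by a sublinear function of $\dim \m K/\m$. By Lemma \ref{2.3} and Fact \ref{3.2}, the nearby fibers in Proposition \ref{4.5} are almost Gorenstein. Thus our counterexamples are flat limits of curves which satisfy the conjecture. They have large embedding dimension, and we do not know whether $(*)$ holds for all curves in $\bbC^3$.

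\end{document}
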